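# Equations driven by Brownian motion and a rough path: a proof from one exit-time estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Oberhauser and Riedel constructed a joint lift of a Brownian motion $B$ and a deterministic rough path $\boldsymbol\eta$. They used it to show that the solution of $dS=a\,dt+b\circ dB+c\,d\boldsymbol\eta$ has Gaussian tails and is a locally Lipschitz function of $\boldsymbol\eta$ in every $L^q$. We give short, independent proofs of both theorems. For the equation we use only Itô calculus and one dyadic induction, which shows that a unit displacement within time $h$ has probability at most $Ce^{-1/(Ch)}$. Applied to one solution, this estimate gives the Gaussian tail. Applied to the rescaled difference of two solutions, it gives the Lipschitz bound and hence existence.

## 1. Results and background

### Notation

Fix $T>0$ and $\alpha\in(\frac13,\frac12)$. Let $B$ be an $e$-dimensional $(\mathcal F_t)$-Brownian motion on a space satisfying the usual conditions.

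For a path $x$ and an interval $I=[s,t]$, write $x_I=x_{s,t}=x_t-x_s$ and $|x|_\infty=\sup_{t\le T}|x_t|$. For a function $A$ of intervals, write $[A]_\beta=\sup_I|A_I|/|I|^\beta$. For pairs $\boldsymbol\eta=(\eta,\eta^{(2)})$ put
$$
\|\boldsymbol\eta\|_\alpha=[\eta]_\alpha+[\eta^{(2)}]_{2\alpha}^{1/2},\qquad
\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta})=[\eta-\bar\eta]_\alpha+[\eta^{(2)}-\bar\eta^{(2)}]_{2\alpha}.
$$
A $C^1$ path is lifted by $\eta^{(2)}_{s,t}=\int_s^t\eta_{s,r}\otimes d\eta_r$. The space $\mathcal C^{0,\alpha}(\mathbb R^d)$ of geometric rough paths is the $\rho_\alpha$-closure of these lifts.

Let $\beta=j+\kappa$, with $j\ge0$ an integer and $\kappa\in(0,1]$. Then $\|f\|_{\beta;U}$ denotes the maximum of the sup norms of $f,\dots,D^jf$ and the $\kappa$-Hölder constant of $D^jf$, all taken on $U$. We omit $U$ when it is the whole space, and write $f\in\mathrm{Lip}^\beta$ if $\|f\|_\beta<\infty$.

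### The theorems

The main result of [DOR] has two parts: the theorem on the equation (§3.1 there) and the theorem on the joint lift (§2 there). We prove both.

Let $a\in\mathrm{Lip}^1$ and $b,c\in\mathrm{Lip}^\gamma$ with $\gamma>1/\alpha$. For $\eta\in C^1$, consider the equation in $\mathbb R^m$
$$
dS=a(S)\,dt+b(S)\circ dB+c(S)\,d\eta. \tag{$*$}
$$
Its Itô form has $\tilde a=a+\frac12\sum_jDb_j\,b_j$ in place of $a$, and it has a unique strong solution. The initial value $S_0$ is $\mathcal F_0$-measurable. If $S_0$ is only assumed independent of $B$, use the augmented filtration generated by $S_0$ and $B$.

**Theorem 1 (the equation).** *There are continuous adapted processes $S^{\boldsymbol\eta}$, $\boldsymbol\eta\in\mathcal C^{0,\alpha}(\mathbb R^d)$, with the following properties.*

*(a) Suppose that the lifts of $\eta^n\in C^1$ converge to $\boldsymbol\eta$ in $\rho_\alpha$, and that the initial values $S^n_0$ converge to $S_0$ in probability. Then the corresponding solutions $S^n$ of $(*)$ satisfy $|S^n-S^{\boldsymbol\eta}|_\infty\to0$ in probability.*

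*(b) If $\|\boldsymbol\eta\|_\alpha,\|\bar{\boldsymbol\eta}\|_\alpha\le r_0$ and $q\ge1$, then*
$$
\big\||S^{\boldsymbol\eta}-S^{\bar{\boldsymbol\eta}}|_\infty\big\|_{L^q}\le e^{Cq}\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta}).
$$

*(c) If $\|\boldsymbol\eta\|_\alpha\le r_0$ and $\lambda>0$, then*
$$
\mathbb P(|S^{\boldsymbol\eta}-S_0|_\infty>\lambda)\le Ce^{-\lambda^2/C}.
$$

*Here $C$ depends only on $\alpha,\gamma,T,r_0$, the dimensions, and $\|\tilde a\|_1,\|b\|_1,\|c\|_\gamma$. For the equation in Itô form, the theorem holds for all $\tilde a,b\in\mathrm{Lip}^1$.*

By (c), $|S^{\boldsymbol\eta}|_\infty\in L^q$ whenever $S_0\in L^q$, a necessary condition left implicit in [DOR]. If $S_0$ has Gaussian tails, then (c) and Cauchy–Schwarz give $\sup_{\|\boldsymbol\eta\|_\alpha\le r_0}\mathbb E\exp(\delta|S^{\boldsymbol\eta}|_\infty^2)<\infty$ for some $\delta>0$.

For a continuous adapted path $x$, let $J^x_{s,t}=\int_s^tx_{s,r}\otimes dB_r$ be the Itô integral, in its version continuous in $(s,t)$. Following [DOR], define $\boldsymbol\Lambda^{\boldsymbol\eta}=(\Lambda,\Lambda^{(2)})$ by
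$$
\Lambda=(\eta,B),\qquad
\Lambda^{(2)}_I=\begin{pmatrix}\eta^{(2)}_I&J^\eta_I\\ B_I\otimes\eta_I-(J^\eta_I)^{\top}&J^B_I+\frac12|I|\,\mathrm{Id}\end{pmatrix}.
$$
The diagonal blocks are $\eta^{(2)}$ and the Stratonovich iterated integral of $B$. The formula makes sense for every continuous $\boldsymbol\eta$.

**Theorem 2 (the joint lift).** *For $\boldsymbol\eta\in\mathcal C^{0,\alpha}(\mathbb R^d)$ and $\alpha'<\alpha$, $\boldsymbol\Lambda^{\boldsymbol\eta}$ is a $\mathcal C^{0,\alpha'}(\mathbb R^{d+e})$-valued random variable. Moreover:*

*(i) For every $r_0$ there is $\delta>0$ such that $\sup_{\|\boldsymbol\eta\|_\alpha\le r_0}\mathbb E\exp(\delta\|\boldsymbol\Lambda^{\boldsymbol\eta}\|_\alpha^2)<\infty$.*

*(ii) For all $\boldsymbol\eta,\bar{\boldsymbol\eta}$ and $q\ge1$, with $C=C(\alpha,T,d,e)$,*
$$\|\rho_\alpha(\boldsymbol\Lambda^{\boldsymbol\eta},\boldsymbol\Lambda^{\bar{\boldsymbol\eta}})\|_{L^q}\le Cq\,\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta}).$$

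*(iii) Let $N$ be a continuous semimartingale on another space $(\bar\Omega,\bar{\mathbb P})$, with Stratonovich lift $\mathbf N$. Let $\mathbf X$ be the Stratonovich lift of $X=(N,B)$ on the product space. Then, for $\bar{\mathbb P}$-a.e. $\bar\omega$, we have $\boldsymbol\Lambda^{\mathbf N(\bar\omega)}=\mathbf X(\bar\omega,\cdot)$ $\mathbb P$-a.s.*

In [DOR], the lifts in (i) and (ii) are measured with an exponent $\alpha'<\alpha$, and (ii) is local in $\boldsymbol\eta$. Those statements follow from ours. The norm in (i) must be read as the homogeneous one, since $(B^1_T)^2$ does not have Gaussian tails.

### Previous proofs

I know of three approaches to Theorem 1.

1. **Flow transformation** [CDFO] removes $\boldsymbol\eta$ by a change of variables. It requires more derivatives of $c$, so it does not give the full theorem.

2. **The joint lift.** In [DOR], Theorem 2 is proved first, using Kolmogorov and Fernique theorems for rough paths. The equation is then solved pathwise by Lyons' theory. Parts (b) and (c) further require the greedy partitions of [CLL], the refined pathwise estimates of [BFRS, FR], a Cameron–Martin translation identity for the lift, and Gaussian isoperimetry. For extensions of this approach see [CN, FZK].

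3. **Stochastic sewing.** Friz, Hocquet and Lê [FHL] give a much more general, intrinsic theory, including local Lipschitz estimates for Lipschitz Itô coefficients. It uses a mixed-moment extension of the stochastic sewing lemma [L], stochastic controlled paths, a fixed point argument and a separate stability argument. Exponential integrability comes from a John–Nirenberg inequality. At Hölder exponent $\alpha$ this yields tails $\exp(-\lambda^{1/(1-\alpha)}/C)$, which is weaker than (c). The recent work [DFP] connects the second and third approaches, and relies on the mixed-moment estimates.

### What is new

Our proof of Theorem 1 uses none of this machinery, and it does not use Theorem 2. It rests on one a priori estimate for classical Itô equations, Lemma 3. **That estimate needs one derivative fewer than $c$ has, so it also applies to difference quotients of $c$.** Doubling the distance between two solutions is therefore as unlikely as moving one solution by a unit. No second estimate is needed for stability.

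The proof also gives the Gaussian tail (c) for Itô coefficients that are only bounded and Lipschitz. I have not found that statement in the literature.

For Theorem 2 we keep the known construction and shorten the estimates. One scalar chaining bound gives (i), and the same bound gives (ii) by linearity.

Several ingredients are borrowed. The induction on a Taylor remainder is Davie's [D]. The pair $(V,W)$ below is a smooth rough driver, as in [BR, CN]. The term $\Pi$ is a discrete form of the cross integral of [DOR], and estimating it as a martingale transform is in the spirit of [L]. Counting exit times to obtain tail bounds is a classical device, used for Markovian rough paths in [CO].

## 2. Two elementary bounds

Constants $C$ may change from line to line. Put $\mathcal F_t=\mathcal F_T$ for $t>T$, and let all integrands vanish after time $T$.

Let $M=\int\mu\,dt+\int\sigma\,dB$, where $\mu,\sigma$ are progressive and bounded by $K$. Let $H$ be a progressive process of linear maps with $|H|\le A$. For a stopping time $s$ and $0<h\le T\vee1$,
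$$
\mathbb P\Big(\sup_{s\le t\le s+h}\Big|\int_s^tH\,dM\Big|>A\lambda\ \Big|\ \mathcal F_s\Big)\le Ce^{-\lambda^2/(Ch)}, \tag{1}
$$
where $C$ depends only on $K$, $T$ and the dimensions.

To see this, recall the exponential martingale inequality [RY, Exercise IV.3.16]: a continuous local martingale $Y$ with $Y_0=0$ and $\langle Y\rangle_\infty\le w$ satisfies $\mathbb P(\sup Y\ge y)\le e^{-y^2/(2w)}$. Apply it, conditionally on $\mathcal F_s$, to each coordinate of the martingale part and to its negative. The drift contributes at most $AKh$. This is at most $A\lambda/2$ unless $\lambda^2/h\le4K^2(T\vee1)$, in which case (1) is trivial for large $C$.

Since $yz\ge(y+z)/2$ for $y,z\ge1$, we also have
$$
\sum_{k\ge0}2^k\exp\big(-\theta y\,2^{(1-2\alpha)k}\big)\le C_{\theta,\alpha}\,e^{-\theta y/2}\qquad(\theta>0,\ y\ge1). \tag{2}
$$

## 3. The exit-time estimate

Since $2<1/\alpha<3$, we may lower $\gamma$ so that $\gamma=2+\kappa$ with $\kappa\in(0,1]$, while keeping $\alpha\gamma>1$.

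Let $Z$ be a continuous adapted process in a Euclidean space $E$ of dimension at most $2m$, satisfying
$$
dZ_t=v_t(Z_t)\,dt+\mu_t\,dt+\sigma_t\,dB_t .
$$
Here $\mu,\sigma$ are progressive, and $v$ is a deterministic vector field with $v$ and $Dv$ bounded and continuous on $[0,T]\times E$. The bounds on $v$ and $Dv$ will not enter our estimate. Define vector fields
$$
V_{s,t}=\int_s^tv_r\,dr,\qquad W_{s,t}=\int_s^tDv_r\,V_{s,r}\,dr .
$$
If $I$ is split into a left part $I'$ and a right part $I''$, then
$$
V_I=V_{I'}+V_{I''},\qquad W_I=W_{I'}+W_{I''}+DV_{I''}V_{I'}. \tag{3}
$$

Let $K\ge1$. We call $Z$ **$K$-regular up to** a stopping time $\tau'\le T$ if there is a convex set $U\subseteq E$ such that

- $\|V_I\|_{1+\kappa;U}\le K|I|^\alpha$ and $\|W_I\|_{\kappa;U}\le K^2|I|^{2\alpha}$ for all $I$;
- $Z_t\in U$ and $|\mu_t|,|\sigma_t|\le K$ for all $t<\tau'$.

In this section $C$ depends only on $K,\alpha,\gamma,T,m,e$.

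**Lemma 3.** *Let $Z$ be $K$-regular up to $\tau'$, and let $\tau\le\tau'$ be a stopping time. For every $h>0$,*
$$
\mathbb P\big(\tau'-\tau\le h,\ |Z_{\tau,\tau'}|\ge1\ \big|\ \mathcal F_\tau\big)\le Ce^{-1/(Ch)}.
$$

*Proof.* Put $L=18/(2^{\alpha\gamma}-2)$, so that $L>18$. Fix $\delta\in(0,\frac1{20}]$ with $L\delta^\kappa\le1$, and set $u_k=\delta2^{-\alpha k}$. Since $\alpha>\frac13$, we have $\sum_{j>k}u_j\le4u_k$. We may assume $Kh^\alpha\le\delta$, because larger $h$ are covered by increasing $C$.

Cut $[\tau,\tau+h]$ into $2^k$ equal pieces, called the intervals of level $k$. Each of them satisfies
$$
\|V_I\|_{1+\kappa;U}\le u_k,\qquad\|W_I\|_{\kappa;U}\le u_k^2 .
$$
Throughout, $s$ denotes the left endpoint of $I$, and $I',I''$ denote its left and right halves. Let $\Gamma$ bound $|v|$ and $|Dv|$. Since $2\alpha<1$, we can fix a deterministic $n$ with $\Gamma h2^{-n}\le u_n^2$. We use only the levels $0,\dots,n$.

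*Step 1: a good event.* Let $M_t=\int_0^{t\wedge\tau'}(\mu\,dr+\sigma\,dB)$. Define $\Pi_I=0$ at level $n$, and recursively
$$
\Pi_I=\Pi_{I'}+\Pi_{I''}+DV_{I''}(Z_s)M_{I'}, \tag{4}
$$
where the last term is zero if $s\ge\tau'$. Because $v$ is deterministic, $\mathbf 1_{\{s<\tau'\}}DV_{I''}(Z_s)$ is $\mathcal F_s$-measurable. Unfolding the recursion therefore gives $\Pi_I=\int_IH\,dM$ with $H$ predictable. At any given time, each level contributes at most one term to $H$. So if $I$ has level $k$, then $|H|\le\sum_{j>k}u_j\le4u_k$.

Let $G$ be the event that, for every $k\le n$ and every $I$ of level $k$,
$$
\sup_{r\in I}|M_{s,r}|\le u_k\qquad\text{and}\qquad|\Pi_I|\le4u_k^2 .
$$
By (1) with $\lambda=u_k$, and then (2) with $y=1/h$,
$$
\mathbb P(G^c\mid\mathcal F_\tau)\le\sum_{k\ge0}2^kC\exp\Big(-\frac{\delta^22^{(1-2\alpha)k}}{Ch}\Big)\le Ce^{-1/(Ch)}.
$$
This bound does not depend on $n$. It remains to show that $|Z_{\tau,\tau'}|<1$ on $G\cap\{\tau'-\tau\le h\}$. We work on that event from now on.

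*Step 2: induction on the level.* For $I\subseteq[\tau,\tau']$ of level $k$, put
$$
Q_I=Z_I-V_I(Z_s)-M_I,\qquad R_I=Q_I-W_I(Z_s)-\Pi_I .
$$
We claim that $|R_I|\le Lu_k^\gamma$. Since $Lu_k^\gamma\le u_k^2$, the claim for $I$ implies
$$
|Q_I|\le6u_k^2,\qquad|Z_I|\le2u_k+6u_k^2\le3u_k. \tag{5}
$$

For any interval $I$ of level $n$, the equation for $Z$ gives
$$
|Z_{s,r}|\le\Gamma|I|+u_n\le2u_n\qquad(r\in I,\ r\le\tau'). \tag{6}
$$
If also $I\subseteq[\tau,\tau']$, then $R_I=\int_I\big(v_r(Z_r)-v_r(Z_s)\big)dr-W_I(Z_s)$. Hence
$$|R_I|\le2\Gamma|I|u_n+(\Gamma|I|)^2\le3u_n^3\le Lu_n^\gamma,$$
which proves the claim at level $n$.

Suppose the claim holds at level $k\ge1$. Let $I\subseteq[\tau,\tau']$ have level $k-1$ and midpoint $p$. By (3) and (4),
$$
\begin{aligned}
R_I-R_{I'}-R_{I''}={}&\big[V_{I''}(Z_p)-V_{I''}(Z_s)-DV_{I''}(Z_s)Z_{I'}\big]\\
&+\big[W_{I''}(Z_p)-W_{I''}(Z_s)\big]+DV_{I''}(Z_s)Q_{I'} .
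\end{aligned}
$$
Both $Z_s$ and $Z_p$ lie in the convex set $U$. By Taylor's formula and (5) for $I'$, the right side has norm at most
$$
u_k(3u_k)^{1+\kappa}+u_k^2(3u_k)^\kappa+6u_k^3\le18u_k^\gamma .
$$
Thus $|R_I|\le(2L+18)u_k^\gamma=2^{\alpha\gamma}Lu_k^\gamma=Lu_{k-1}^\gamma$. This proves the claim.

*Step 3: summation.* The binary expansion of $(\tau'-\tau)/h$ splits $[\tau,\tau']$ into at most one interval of each level $0,\dots,n$, followed by an initial piece of an interval of level $n$. By (5) and (6),
$$
|Z_{\tau,\tau'}|\le3\sum_{k\ge0}u_k+2u_n\le17\delta<1.\qquad\square
$$

**Corollary 4.** *Let $\tau_0\le\dots\le\tau_n\le T$ be stopping times. For $1\le k\le n$, let $Z^k$ be a process that is $K$-regular up to $\tau_k$. Then*
$$
\mathbb P\big(|Z^k_{\tau_{k-1},\tau_k}|\ge1\text{ for all }1\le k\le n\big)\le Ce^{-n^2/C}.
$$

*Proof.* At least $n/2$ of the gaps $\tau_k-\tau_{k-1}$ are at most $h=2T/n$. There are at most $2^n$ possible sets of such indices. For each set, apply Lemma 3 at its indices, conditioning successively from the last to the first. The probability is at most $2^n\big(Ce^{-n/(2CT)}\big)^{n/2}$, which gives the bound. $\square$

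## 4. Proof of Theorem 1

We use the Itô form of $(*)$. About $\tilde a$ and $b$ we use only that they are bounded and Lipschitz.

First let $\eta,\bar\eta\in C^1$ have lifts of norm at most $r_0$, and let $\varepsilon>\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta})$. Let $S,\bar S$ be the corresponding solutions, with possibly different initial values. For $v_t=\sum_ic_i\dot\eta^i_t$ we have
$$
V_I=\sum_ic_i\,\eta^i_I,\qquad W_I=\sum_{i,j}(Dc_j\,c_i)\,\eta^{(2);ij}_I .
$$
Define $\bar v,\bar V,\bar W$ in the same way from $\bar\eta$. Since $c\in\mathrm{Lip}^{2+\kappa}$,
$$
\begin{aligned}
\|V_I\|_{2+\kappa}+\|\bar V_I\|_{2+\kappa}+\varepsilon^{-1}\|V_I-\bar V_I\|_{2+\kappa}&\le C|I|^\alpha,\\
\|W_I\|_{1+\kappa}+\|\bar W_I\|_{1+\kappa}+\varepsilon^{-1}\|W_I-\bar W_I\|_{1+\kappa}&\le C|I|^{2\alpha}.
\end{aligned} \tag{7}
$$
This is one derivative more than $K$-regularity requires.

### The Gaussian tail

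By (7), $S$ is $C$-regular up to $T$, with $U=\mathbb R^m$. Let
$$\tau_k=T\wedge\inf\{t:|S_t-S_0|\ge k\}.$$
If $|S-S_0|_\infty\ge n$, then $|S_{\tau_{k-1},\tau_k}|\ge1$ for all $1\le k\le n$. Corollary 4 gives (c) for $C^1$ drivers.

### The Lipschitz bound

Now let
$$
\tau_k=T\wedge\inf\{t:|S_t-\bar S_t|\ge2^k\varepsilon\},\qquad k\ge0 .
$$
Fix $k\ge1$, put $\ell=2^{k-1}\varepsilon$, and define
$$
Z^k=\big(S,\ \bar S,\ (S-\bar S)/\ell\big).
$$
We show that $Z^k$ is $C$-regular up to $\tau_k$, with $C$ independent of $k$ and $\varepsilon$.

The process lives in the subspace $E=\{(x,y,w):x-y=\ell w\}$ of $\mathbb R^{3m}$, which we give the induced Euclidean norm. Before $\tau_k$ it lies in the convex set $U=E\cap\{|w|\le2\}$. Two vector fields $f,\bar f$ on $\mathbb R^m$ define a vector field on $E$,
$$
\langle f,\bar f\rangle(x,y,w)=\Big(f(x),\ \bar f(y),\ \frac{f(x)-\bar f(y)}{\ell}\Big).
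$$
In this notation,
$$
dZ^k=\langle v_t,\bar v_t\rangle(Z^k)\,dt+\langle\tilde a,\tilde a\rangle(Z^k)\,dt+\langle b,b\rangle(Z^k)\,dB .
$$
The last two coefficients are bounded by $C$ on $U$, because $\tilde a$ and $b$ are bounded and Lipschitz.

The field $\langle f,\bar f\rangle$ is linear in the pair $(f,\bar f)$, and $D\langle f,\bar f\rangle\,\langle g,\bar g\rangle=\langle Df\,g,D\bar f\,\bar g\rangle$. So the two integrated fields of $\langle v,\bar v\rangle$ are $\langle V_I,\bar V_I\rangle$ and $\langle W_I,\bar W_I\rangle$.

On $E$, the third component of $\langle f,\bar f\rangle$ equals
$$
\Big(\int_0^1Df\big(\theta x+(1-\theta)y\big)\,d\theta\Big)w+\frac{(f-\bar f)(y)}{\ell}.
$$
The first term does not contain $\ell$. Bound this expression on $\mathbb R^{2m}\times\{|w|\le2\}$ by the product rule, and then restrict to $E$, which increases no norm. For $\beta\in\{\kappa,1+\kappa\}$ this gives
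$$
\|\langle f,\bar f\rangle\|_{\beta;U}\le C\big(\|f\|_{\beta+1}+\|\bar f\|_\beta+\ell^{-1}\|f-\bar f\|_\beta\big),
$$
with $C$ independent of $\ell$. Together with (7) and $\ell\ge\varepsilon$, this proves that $Z^k$ is $C$-regular up to $\tau_k$.

Suppose that $|S_0-\bar S_0|\le\varepsilon$ and $|S-\bar S|_\infty>2^n\varepsilon$. Then, for each $1\le k\le n$, the third component of $Z^k$ has norm $1$ at $\tau_{k-1}$ and norm $2$ at $\tau_k$. Corollary 4 gives
$$
\mathbb P\big(|S_0-\bar S_0|\le\varepsilon,\ |S-\bar S|_\infty>2^n\varepsilon\big)\le Ce^{-n^2/C}. \tag{8}
$$
If $S_0=\bar S_0$, it follows that
$$
\mathbb E\,|S-\bar S|_\infty^q\le\varepsilon^q\Big(1+\sum_{n\ge0}2^{(n+1)q}Ce^{-n^2/C}\Big)\le\varepsilon^qe^{Cq^2}.
$$
Letting $\varepsilon\downarrow\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta})$ proves (b) for $C^1$ drivers.

### Passage to rough paths

Given $\boldsymbol\eta\in\mathcal C^{0,\alpha}$ with $\|\boldsymbol\eta\|_\alpha\le r_0$, take $C^1$ paths whose lifts converge to it. Their norms are eventually at most $r_0+1$. Let $S^n$ be the corresponding solutions started at $S_0$.

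By (b), the processes $S^n-S_0$ form a Cauchy sequence in $L^q(\Omega;C([0,T];\mathbb R^m))$ for every $q$. Call the limit $S^{\boldsymbol\eta}-S_0$. It is continuous and adapted. By (b) it does not depend on the approximating sequence, so $S^{\boldsymbol\eta}$ is the classical solution when $\boldsymbol\eta$ is the lift of a $C^1$ path. The bounds (b), (c) and (8) pass to the limit by Fatou's lemma along an almost surely convergent subsequence.

Finally, in the setting of (a), fix $\lambda>0$ and apply (8) with $\varepsilon=2^{-k}\lambda$. This gives
$$\limsup_{n\to\infty}\mathbb P(|S^n-S^{\boldsymbol\eta}|_\infty>\lambda)\le Ce^{-k^2/C}.$$
Letting $k\to\infty$ proves (a). $\square$

## 5. Proof of Theorem 2

For any splitting of $I$ into a left part $I'$ and a right part $I''$, additivity of the Itô integral gives
$$
J^x_I=J^x_{I'}+J^x_{I''}+x_{I'}\otimes B_{I''}. \tag{9}
$$

**Lemma 5.** *Let $x$ be either $B$ or a deterministic path with $[x]_\alpha\le1$. Put*
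$$
\nu_I=\max\big(|x_I|,\ |B_I|,\ (2|J^x_I|)^{1/2}\big),\qquad\xi^x=[\nu]_\alpha .
$$
*Then $\mathbb P(\xi^x>\lambda)\le Ce^{-\lambda^2/C}$, with $C=C(\alpha,T,d,e)$.*

*Proof.* By (9), $2|J^x_I|\le(\nu_{I'}+\nu_{I''})^2$, so $\nu_I\le\nu_{I'}+\nu_{I''}$. An interval with dyadic endpoints splits into dyadic subintervals of $[0,T]$, at most two of each length. By subadditivity and continuity,
$$
\xi^x\le10\sup_{I\text{ dyadic}}\nu_I/|I|^\alpha .
$$

Let $\lambda\ge1$, $I=[s,t]$ and $u=\lambda|I|^\alpha$. By (1), outside an event of probability at most $Ce^{-u^2/(C|I|)}$, we have $|x_{s,r}|,|B_{s,r}|\le u$ for all $r\in I$. In that case
$$
J^x_I=\int_I\mathbf 1_{\{|x_{s,r}|\le u\}}\,x_{s,r}\otimes dB_r .
$$
By (1) again, this integral has norm at most $u^2/2$ outside another such event. Hence
$$\mathbb P(\nu_I>\lambda|I|^\alpha)\le C\exp(-\lambda^2|I|^{2\alpha-1}/C).$$
Sum over the dyadic intervals, using (2) with $y=\lambda^2$. $\square$

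**Proof of (i) and (ii).** Let $O^\eta$ be the off-diagonal block part of $\Lambda^{(2)}$. It is linear in $\eta$. For deterministic $x$, put $\hat x=x/[x]_\alpha$, or $\hat x=0$ if $x$ is constant. Then $[O^x]_{2\alpha}\le2[x]_\alpha(\xi^{\hat x})^2$. Therefore, almost surely,
$$
\|\boldsymbol\Lambda^{\boldsymbol\eta}\|_\alpha\le\|\boldsymbol\eta\|_\alpha+C(1+\xi^B)+(2[\eta]_\alpha)^{1/2}\xi^{\hat\eta},
$$
and, with $x=\eta-\bar\eta$,
$$
\rho_\alpha(\boldsymbol\Lambda^{\boldsymbol\eta},\boldsymbol\Lambda^{\bar{\boldsymbol\eta}})\le\big(1+2(\xi^{\hat x})^2\big)\,\rho_\alpha(\boldsymbol\eta,\bar{\boldsymbol\eta}).
$$
Lemma 5 and the first inequality give (i). Lemma 5 also gives $\|(\xi^{\hat x})^2\|_{L^q}\le Cq$, so the second inequality gives (ii).

**The lift is geometric.** By (9), the definition of $\Lambda^{(2)}$, and Itô's formula for $B\otimes B$,
$$
\Lambda^{(2)}_I=\Lambda^{(2)}_{I'}+\Lambda^{(2)}_{I''}+\Lambda_{I'}\otimes\Lambda_{I''},\qquad
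\Lambda^{(2)}_I+(\Lambda^{(2)}_I)^\top=\Lambda_I\otimes\Lambda_I .
$$
A pair that satisfies these two identities and has finite $\|\cdot\|_\alpha$ belongs to $\mathcal C^{0,\alpha'}$ for every $\alpha'<\alpha$ [FV]. This standard deterministic inclusion, also used in [DOR], is the only fact about rough paths that we quote.

The lift is measurable because $\mathcal C^{0,\alpha'}$ is separable and the Hölder suprema may be taken over rational times.

**Proof of (iii).** Fix $t$. Consider the trapezoidal sums
$$
\Sigma_n=\sum_{I=[s,s']}\big(X_{0,s}+\tfrac12X_I\big)\otimes X_I
$$
over the partition of $[0,t]$ into $n$ equal pieces. They converge in probability to $X^{(2)}_{0,t}$ on the product space. Their upper left blocks converge in $\bar{\mathbb P}$-probability to $N^{(2)}_{0,t}$. Pass to a subsequence along which both convergences are almost sure. By Fubini's theorem, for a.e. $\bar\omega$ we have $\Sigma_n(\bar\omega,\cdot)\to X^{(2)}_{0,t}(\bar\omega,\cdot)$ $\mathbb P$-a.s.

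For fixed $\bar\omega$, the path $x=N(\bar\omega)$ is deterministic and continuous. We identify the other three blocks of the limit.

- The upper right block of $\Sigma_n$ is the integral against $B$ of a deterministic step function. These step functions converge uniformly to $x_{0,\cdot}$, so the block tends to $J^x_{0,t}$ in $L^2(\mathbb P)$.
- The lower left block tends to $B_{0,t}\otimes x_{0,t}-(J^x_{0,t})^\top$, because $\Sigma_n+\Sigma_n^\top=X_{0,t}\otimes X_{0,t}$.
- The lower right block tends in probability to $J^B_{0,t}+\frac t2\mathrm{Id}$.

So, for a.e. $\bar\omega$, we have $\boldsymbol\Lambda^{\mathbf N(\bar\omega)}_{0,t}=\mathbf X_{0,t}(\bar\omega,\cdot)$ $\mathbb P$-a.s. This holds simultaneously for all rational $t$, and then for all $t$ by continuity. The values on the intervals $[0,t]$ determine both lifts, which proves (iii). $\square$
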